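# The second-order term in the Erdős–Frankl–Pach problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_d(n)$ be the largest size of a $(d+1)$-uniform family on $n$ points with VC-dimension at most $d$. We prove that $M_d(n)=\binom{n-1}{d}+(1+o(1))\binom{n}{d-2}$ for every fixed $d\ge3$. The Mubayi–Zhao conjecture that the Ahlswede–Khachatrian construction is optimal was recently disproved. Our theorem shows that the construction is nevertheless optimal to second order in every dimension.

## 1. Introduction

The problem of determining $M_d(n)$, the uniform analogue of the Sauer–Shelah lemma, goes back to Erdős and to Frankl and Pach [4]. They conjectured that the star, of size $\binom{n-1}{d}$, is optimal for large $n$.

**Lower bounds.** Ahlswede and Khachatrian [1] disproved this by showing
$$M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}.\tag{1}$$
Mubayi and Zhao [6] conjectured equality for large $n$, and Wang, Xu and Zhang [9] proved it for $d=2$. For every $d\ge3$, Zhao and Ge [11] and independently Tran and Xu [8] improved (1) by a term of order $n^{d-3}$. For $d\ge4$, the strongest such bound [12] adds $M_{d-3}(n-5)+2M_{d-4}(n-6)$ to (1).

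**Upper bounds.** Frankl and Pach proved $M_d(n)\le\binom nd$, and small improvements appear in [5, 6]. Chao, Xu, Yip and Zhang [2] proved $M_d(n)\le\binom{n-1}d+O_d(n^{d-1-1/(4d-2)})$. The best previous bound, due to Yang and Yu [10], is $\binom{n-1}{d}+O_d(n^{d-2})$. The coefficient of $n^{d-2}$ was not known for any $d\ge3$. We determine it for all $d$.

**Theorem.** *For every fixed $d\ge3$, as $n\to\infty$,*
$$M_d(n)=\binom{n-1}{d}+(1+o(1))\binom{n}{d-2}.$$

So no construction improves (1) by a term of order $n^{d-2}$. There are two further consequences.

- Tran and Xu [8] conjecture that $M_3(n)=\binom{n-1}3+n-3$ for large $n$. The theorem proves this up to $o(n)$.
- Zhao and Ge [11] ask for the largest overlap $\mathsf G_d(m)$ of an admissible covering pair. They show $\binom{m-2}{d-2}\le \mathsf G_d(m)\le M_d(m+2)-\binom{m+1}d$. Hence $\mathsf G_d(m)\sim\binom m{d-2}$.

We do not determine $M_d(n)$ exactly, and we do not prove that the error term is $O(n^{d-3})$.

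**Outline.** By (1), only the upper bound is needed. We fix a typical vertex $w$ and try to map the family injectively to the $d$-sets avoiding $w$. Sections 2–5 reduce the failures of injectivity to disjoint pairs of sets. Each pair has an associated $(d-2)$-set. Two pairs with the same $(d-2)$-set force some $d$-sets to lie in no member of the family, but such a $d$-set can be shared by many pairs. Section 6 controls this sharing with no loss in the constant.

Maximal witnesses and Lemma 1 come from [2]. The second-moment argument in Lemma 2 adapts one from [10]. Section 6 combines matrix scaling [7] with the triangular-matrix argument familiar from the skew Bollobás theorem [3]. We use two results without proof: the Erdős–Rado sunflower lemma, and the consequence of the Kruskal–Katona theorem that $m$ sets of size $k$ contain $\Omega(m^{1-1/k})$ sets of size $k-1$.

## 2. Witnesses and a counting identity

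Fix $d\ge3$. For each large $n$ let $\mathcal F\subseteq\binom{[n]}{d+1}$ be extremal, and put $E=|\mathcal F|-\binom{n-1}d\ge0$.

The letters $Q,R,T,S$ always denote sets of sizes $d-3,d-2,d-1,d$. Juxtaposition denotes disjoint union. A *face* of $F\in\mathcal F$ is a $d$-subset of $F$. An *extension* of $S$ is a vertex $u$ with $Su\in\mathcal F$, and $\deg S$ counts the extensions. A *hole* is a $d$-set of degree $0$, and $\mathcal U$ is the family of holes. The *link* of $T$ is the graph $\{uv:Tuv\in\mathcal F\}$.

No $F\in\mathcal F$ is shattered. Fix a largest $B(F)\subsetneq F$ that is not of the form $F\cap F'$ with $F'\in\mathcal F$. Call it the *witness* of $F$, and call the elements of $A(F)=F\setminus B(F)$ the *centres*. Thus
$$\text{every member of $\mathcal F$ containing $B(F)$ meets $A(F)$.}\tag{2}$$
Let $\mathcal P$ be the family of witnesses of size $d$, and $\mathcal N$ the family of all other $d$-sets. Put $\mathcal G_i=\{F:|B(F)|=d-i\}$ and $\mathcal G=\bigcup_{i\ge1}\mathcal G_i$. We use the following facts throughout.

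- Each $S\in\mathcal P$ has exactly one extension, denoted $c(S)$.
- Each member of $\mathcal F$ has at most one face in $\mathcal P$.
- Every face of a member of $\mathcal G$ has degree at least $2$.
- If $B(F)=T$, then $A(F)$ is a vertex cover of the link of $T$. So for $u\notin F$, all extensions of $Tu$ lie in $A(F)$.

**Lemma 1** ([2]). *Each set is the witness of $O(1)$ members.*

*Proof.* Otherwise there is a sunflower $F_1,\dots,F_{d+3}$, with kernel $C$, whose members have the same witness $B$. By maximality of $B$, some $F\in\mathcal F$ has $F\cap F_1=B\cup(F_1\setminus C)$. This $F$ misses some petal $F_i\setminus C$. Then $F\cap F_i=B$, a contradiction. ∎

Hence $|\mathcal G_i|=O(n^{d-i})$ and $|\mathcal N|=\binom nd-|\mathcal F|+|\mathcal G|=O(n^{d-1})$.

For a vertex $v$, put
$$\mathcal G^v=\{F\in\mathcal G:v\notin F\},\qquad \mathcal O_v=\{S\in\mathcal N:v\notin S,\ Sv\notin\mathcal F\}.$$
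Map each $F\ni v$ to $F-v$, and each $F\in\mathcal F\setminus\mathcal G$ avoiding $v$ to $B(F)$. This is a bijection onto the $d$-sets that avoid $v$ and are not in $\mathcal O_v$. Therefore
$$E=|\mathcal G^v|-|\mathcal O_v|.\tag{3}$$

Call $F\in\mathcal G_1$ *$v$-regular* if $v\notin F$ and $B(F)v\in\mathcal P$. In that case $c(B(F)v)$ is a centre of $F$, and
$$\phi_v(F):=F-c(B(F)v)\in\mathcal O_v.$$
By Lemma 1 and the bound on $|\mathcal N|$, regularity fails for only $O(n^{d-1})$ pairs $(F,v)$.

For $s\in\{1,2\}$, call $F,F'\in\mathcal G_s$ *twins* if $F\cap F'=B(F)\cup B(F')$ and this set has size $d$. Their *base* is the $(d-2s)$-set $B(F)\cap B(F')$. Distinct sets with the same image under $\phi_v$ are twins. Let $j(C)$ count the twin pairs with base $C$, and let $J_s$ count the twin pairs in $\mathcal G_s$.

**Lemma 2.** *The quantities $|\mathcal U|$, $J_1$, $\sum_Rj(R)^2$ and $\frac1n\sum_v|\mathcal O_v\setminus\operatorname{im}\phi_v|$ are $O(n^{d-2})$. Also $J_2=O(n^{d-3})$.*

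*Proof.* Call two twin pairs with base $C$ separated if the common face of each meets the members of the other only in $C$. Either witness determines a twin pair up to $O(1)$ choices. So all but $O(n^{s-1}j(C))$ choices of two pairs with base $C$ are separated.

Given separated pairs $\{F,F'\}$ and $\{H,H'\}$, name the sets so that $F\setminus F'\ne H\setminus H'$. Then $A(F)$, $A(H)$ and the $d$-set $B(F)\cup B(H)$ are pairwise disjoint. By (2), this $d$-set is a hole. Each hole arises $O(1)$ times, so by Cauchy–Schwarz
$$J_s^2/n^{d-2s}\le\sum_Cj(C)^2=O(n^{s-1}J_s+|\mathcal U|).\tag{4}$$
There are at most $|\operatorname{im}\phi_v|+J_1$ sets that are $v$-regular. Averaging (3) over $v$ and using $E\ge0$ gives
$$\frac{n-d}{n}|\mathcal U|\le\frac1n\sum_v|\mathcal O_v\setminus\operatorname{im}\phi_v|\le J_1+O(n^{d-2}).$$
With (4), this yields $J_1=O(n^{d-2})$, and the other bounds follow. ∎

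## 3. The links of typical sets

Let $\mathcal P_x=\{S\in\mathcal P:c(S)=x\}$. Let $K$ consist of the vertices $x$ that satisfy $|\mathcal P_x|\ge n^d/\log n$ or lie in at least $n^{d-2}/\log n$ members of $\mathcal G_2$. Then $|K|=O(\log n)$.

If $T\subset S\in\mathcal P_x$, then $Tx\in\mathcal N$. Kruskal–Katona therefore gives $\sum_x|\mathcal P_x|^{1-1/d}=O(|\mathcal N|)$, and so
$$\sum_{x\notin K}|\mathcal P_x|=O\big(n^d(\log n)^{-1/d}\big).\tag{5}$$

Put $\theta=(\log n)^{-1/(2d)}$. Call a vertex $a$ *large for $T$* if $\deg(Ta)\ge\sqrt n$. Such a vertex lies in every vertex cover of size at most $3$ of the link of $T$.

**Lemma 3.** *One can call all but $o(n^{d-1})$ sets $T$ **normal**, and assign to each a vertex $e(T)\in K$, so that the following hold. Here a normal $T$ is **dominated** if $\deg(Te(T))\ge(1-2\theta)n$.*

1. *A normal $T$ avoids $K$ and lies in no hole, and $e(T)$ is large for $T$. At least $(1-\theta)n$ vertices $u$ satisfy $Tu\in\mathcal P$ and $c(Tu)\in K$.*
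2. *A normal $T$, with $e=e(T)$, is of one of two kinds.*
   - ***Split:** $T$ is a witness with centres $e,b$ for some $b\in K$.*
   - ***Plain:** whenever $u\neq e$ and $Tu\in\mathcal N$, we have $u\notin K$, $Tue\in\mathcal G_1$ and $B(Tue)\subset Tu$. Plain sets are dominated.*
3. *If $T$ is dominated, $T'$ is normal and $|T\cap T'|\ge d-2$, then $e(T)$ is large for $T'$. If $T'$ is also dominated, then $e(T')=e(T)$.*
4. *All but $o(n^{d-1})$ sets $S\in\mathcal N$ of degree at most $2$ are **standard**: they contain a normal $T$ that is the witness of $Se(T)\in\mathcal F$.*

*Proof.* By Lemma 2, (5) and Markov's inequality, there is a vertex $v$ with the following properties:

- $|\mathcal O_v\setminus\operatorname{im}\phi_v|=O(n^{d-2})$.
- All but $O(n^{d-2})$ members of $\mathcal N$ of degree at most $2$ lie in $\mathcal O_v$.
- All but $o(n^{d-1})$ sets $T$ have $Tv\in\mathcal P$ and satisfy part 1 with $e(T):=c(Tv)\in K$.

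For the last property, note that for each $T$ at most $|K|\sqrt n$ choices of $v$ make $c(Tv)$ a vertex of $K$ that is not large for $T$.

Call the sets $T$ in the last property tame. All but $o(n^{d-1})$ members of $\mathcal O_v$ equal $\phi_v(F)$ with $B(F)$ tame. Keep the tame sets that lie in none of the exceptional members of $\mathcal O_v$.

Let $T$ be kept, $e=e(T)$, and $Tu\in\mathcal N$ with $u\ne e$. Then $Tu\in\mathcal O_v$. So $Tu=\phi_v(Tue')$, where $e'\in K$ and the witness of $Tue'$ avoids $K$. If $u\in K$, that witness is $T$, so $e'=e$ and $T$ is split. If no such $u$ lies in $K$, then $Te'\in\mathcal N$ forces $e'=e$, and $T$ is plain. In the plain case, $c(Tu')=a\in K$ implies $Ta\in\mathcal N$ and hence $a=e$. So $T$ is dominated.

For part 3, fix $R$ and let $D$ be the set of $u$ for which $Ru$ is kept and dominated. For $u\in D$, all but $3\theta n$ vertices $u'$ satisfy $Ruu'\in\mathcal P$ and $c(Ruu')=e(Ru)$. So $e(Ru)\ne e(Ru')$ for at most $3\theta n|D|$ pairs in $D$. Hence $e(Ru)$ takes a single value $a$ on a set $D_0\subseteq D$ with $|D\setminus D_0|\le6\theta n$.

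If $|D_0|<\sqrt\theta\, n$, remove all $Ru$ with $u\in D$. Otherwise remove those with $u\in D\setminus D_0$, and also the at most $6\theta n$ sets $Ru'$ for which fewer than $|D_0|/2$ vertices $u$ have $Ruu'a\in\mathcal F$. Over all $R$, this removes $o(n^{d-1})$ sets. The remaining sets are the normal ones, and part 3 holds for them. Part 4 follows from the first two properties of $v$ and Lemma 1. ∎

Since a normal set lies in no hole, we also have:
$$\text{if $e(T)$ and a vertex of degree at most $3$ cover the link of $T$, then $T$ is dominated.}\tag{6}$$
Say that $a$ *rules* $R$ if $a=e(T)$ for some dominated $T\supset R$. By Lemma 3(3), at most one vertex rules $R$.

## 4. The vertex $w$ and the first payments

Call a member of $\mathcal F$ *special* if it is in $\mathcal G_2$, or has a twin, or is in $\mathcal G_1$ with a witness that meets $K$ or lies in a member of $\mathcal G_2$. Call $T$ *marked* if it lies in a special set. There are $O(n^{d-2}\log n)$ marked sets.

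### Forks

A *fork* with *ends* $y,z$ is a normal set $T$ such that $T=B(Tey)=B(Tez)$ and $Tyz\in\mathcal F$, where $e=e(T)$. Its link is a star at $e$ together with the edge $yz$. The fork is *proper* if $Tyz\notin\mathcal G$.

Only $o(n^{d-1})$ forks are improper. Indeed, for all but $o(n^{d-1})$ improper forks, $Tyz$ has a normal witness $T'$. Then $e(T')\in K$ is a centre of $Tyz$, say $e(T')=y$. So $Tyz$ and $Tez$ are twins, and Lemma 2 applies.

For a proper fork, write $T=Rt$, where $B(Tyz)=Ryz$. Call the end $z$ *hard* if $z\notin K$ and either $y\in K$ or $Ry$ is marked. Define hardness of $y$ symmetrically.

If $R$ lies in $m$ marked sets, then at most $\min(n,m^2)\le m\sqrt n$ forks with this $R$ have two hard ends. So only $o(n^{d-1})$ forks have two hard ends. Let $h(v)$ count the proper forks with hard end $v$, and $i(v)$ those with $t=v$. Then
$$\sum_vh(v)\le\sum_vi(v)+o(n^{d-1}),\qquad i(v)\le n^{d-2}.\tag{7}$$

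### Choosing $w$

Given a vertex $w$, call $R$ *good* if $w\notin R$, the set $Rw$ is normal, and $R$ lies in no marked witness having $w$ as a centre.

Call $S$ *stray* if $w\in S\in\mathcal N$ and $\deg S\le2$, and either $S$ is not standard or $S-w$ is a marked witness having $w$ as a centre.

For all but $o(n)$ vertices $w\notin K$, there are only $o(n^{d-2})$ non-good sets, stray sets and improper forks with end $w$. By (7), we can fix such a $w$ with
$$h(w)\le i(w)+o(n^{d-2}).\tag{8}$$
Write $\mathcal O=\mathcal O_w$ and $e(R)=e(Rw)$.

Call $R$ *single* if $Rw$ is normal and its link is a star at $e(R)$ together with exactly one other edge $yz$. In that case put $F_R=Ryz\,e(R)$. This set need not belong to $\mathcal F$.

**Lemma 4.** *Suppose $w\in S\in\mathcal N$, $\deg S\le2$, and $S$ is not stray. Then $S$ has two extensions $a,b$, and one of the following holds:*

- *$(S-w)ab=F_R$ for a single $R$ with $e(R)\in\{a,b\}$;*
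- *$S-w$ is an unmarked normal witness with centres $e(S-w)$ and $w$.*

*Proof.* Write $S=Ty$, where $T$ is normal and $T=B(Se(T))$. Since $Se(T)\in\mathcal G$, the set $S$ has exactly one further extension $z$. So the link of $T$ is a star at $e(T)$ together with $yz$. If $w\in T$, take $R=T-w$. Otherwise $y=w$, and the second case holds. ∎

Call the members of $\mathcal O$ and the $(d-2)$-subsets of $[n]$ *tokens*. By (3), **it suffices to discard $o(n^{d-2})$ members of $\mathcal G^w$ and pay for all the others with distinct tokens.**

We first discard the following sets.

- **(D1)** Members of $\mathcal G_i$ with $i\ge3$, twins in $\mathcal G_2$, twins in $\mathcal G_1$ with a non-good base, and members of $\mathcal G_2$ with a non-good witness.
- **(D2)** Sets $F\in\mathcal G_1$ for which $B(F)$ lies in more than $\sqrt n$ holes, or $B(F)$ is an improper fork with end $w$, or $B(F)w$ is stray.
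- **(D3)** Sets whose witness lies in a member of $\mathcal F$ that has a stray face.
- **(D4)** Sets whose witness lies in some $H\in\mathcal G_1$ for which $B(H)$ contains $w$ and is not normal.
- **(D5)** Sets with a witness $R'e(R)$, where $Rw$ is dominated, $R'w$ is not normal, and $|R\cap R'|=d-3$.

By Lemmas 1 and 2 and the choice of $w$, each class has size $o(n^{d-2})$. For twins in $\mathcal G_1$, apply Cauchy–Schwarz to $\sum j(R)^2$. For (D5), Lemma 3(3) shows that $R\cap R'$ determines $e(R)$.

### Step 1: single sets and irregular sets

Each single $R$ with $F_R\in\mathcal G$ pays for $F_R$.

Suppose $F\in\mathcal G_1$ remains and is not $w$-regular. Apply Lemma 4 to $B(F)w$. It shows that $T=B(F)$ is a fork with ends $y,w$, and that $F=Tye$ with $e=e(T)$. This fork is proper by (D2).

Each of the $i(w)$ proper forks with $t=w$ gives a different single $R$ with $F_R-e(R)\in\mathcal P$. These tokens are unused. They pay for the sets $F$ above for which $w$ is hard, apart from $o(n^{d-2})$ sets that we discard by (8).

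If $w$ is not hard, write $T=Rt$ with $Ryw\in\mathcal P$, and pay for $F$ with its face $Rye$. This face lies in $\mathcal O$, since $c(Ryw)=t\ne e$. It determines $F$, since $e$ is its only vertex in $K$. Note that $Ry$ is unmarked.

Call the remaining members of $\mathcal G^w$ *active*.

### Step 2: assigning faces

We give each active $F$ a *colour* $x(F)\in F$ such that $\phi(F):=F-x(F)\in\mathcal O$. For $F\in\mathcal G_1$, put $x(F)=c(B(F)w)$.

Now let $F\in\mathcal G_2$, $R=B(F)$ and $e=e(R)$. Since $A(F)$ covers the link of $Rw$, we can write $F=Reyz$. If $Ryzw\notin\mathcal F$, put $x(F)=e$ and say that $F$ has *type I*.

Suppose instead that $Ryzw\in\mathcal F$. After possibly swapping $y$ and $z$,
$$B(Rywe)=Ryw-x\quad\text{for some }x\in Ry.$$
If $Rw$ is split, this holds with $x=y$, because the edge $yz$ contains a centre. If $Rw$ is plain, it follows from Lemma 3(2), because one of $Ryw,Rzw$ lies in $\mathcal N$. The possibility $x=w$ is excluded because $R$ is good and $Ry$ is marked.

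Put $T_F=Ryz-x$. The extensions of $T_Fw$ lie in $\{e,x\}$. If $T_Fw\in\mathcal N$, then (D3) and Lemma 4 show that $F$ was paid for in Step 1. So $T_Fw\in\mathcal P$ and $c(T_Fw)=x$. Put $x(F)=x$, so that $\phi(F)=T_Fe\in\mathcal O$. Say that $F$ has *type II* if $x=y$, and *type III* if $x\in R$.

In types I and II, $B(F)\subset\phi(F)$. In type III, $Rw$ is plain and $Ryw,Rzw\in\mathcal N$, so $T_F$ avoids $K$. Moreover,
$$R_1:=Ry-x\subset T_F,\qquad R_1w\text{ is dominated},\qquad e(R_1)=e.\tag{9}$$
Indeed, $R_1w$ is normal by (D4). Its link contains the edge $xz$, which avoids $K$, so it is plain. Finally $R_1we\in\mathcal N$, which forces $e(R_1)=e$.

No face $Rye$ used in Step 1 lies in $\operatorname{im}\phi$. A preimage would not be special, so it would have witness $Ry$ and colour $t$. It would then be the very set that this face paid for.

Each member of $\operatorname{im}\phi$ will pay for one of its preimages. It remains to pay for all but one member of every fibre of $\phi$.

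## 5. Reducing the fibres to pairs

**Lemma 5.** *Let $Tw\in\mathcal P$ and $x=c(Tw)$. Suppose $R\subset T$, $Rw$ is dominated, and $e=e(R)\ne x$. If $\phi(G)=Te$, then $G=Txe$. If moreover $G\in\mathcal G_1$, then $B(G)=T$.*

*Proof.* By Lemma 3(3), $e$ is large for every normal $R'w$ with $R'\subset T$.

Suppose $G$ has type I. Then $R'=B(G)\subset T$ and $x(G)=e(R')\ne e$. Since $e\in K$ is large for $R'w$, that set is split with centres $x(G),e$. Neither centre lies in $T$, so $x$ is one of them. Hence $x=x(G)$.

Otherwise let $T'=B(G)$ if $G\in\mathcal G_1$, and $T'=T_G$ if $G\in\mathcal G_2$. Then $T'\subset Te$, $T'w\in\mathcal P$ and $c(T'w)=x(G)$. It suffices to show $T'=T$. If not, then $T'=R'e$ with $R'\subset T$, and $R'w$ is not normal. For $G\in\mathcal G_1$ this contradicts (D5). In type II, $R'$ would be the good set $B(G)$. In type III, $T'$ avoids $K$. ∎

By (9) and Lemma 5, a set of type III is alone in its fibre.

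**Lemma 6.** *A fibre contains at most one member of $\mathcal G_2$.*

*Proof.* Suppose $F_1=Sx_1$ and $F_2=Sx_2$ are two such members, with witnesses $R_1,R_2\subset S$. They are not twins, by (D1).

Suppose $R_1=R_2$. If $e(R_1)\notin S$, both sets have type I, and otherwise both have type II. In each case the definition of the colour gives $x_1=x_2$, which is false.

So $R_i=Qr_i$, $S=Qr_1r_2y$ and $A(F_1)=\{x_1,r_2,y\}$, where $r_2\notin K$. We claim that $R_1w$ is a witness with centres $x_1,y$.

In type II its centres are $x_1$ and $e(R_1)\in A(F_1)\cap K$, so the claim holds. In type I, $R_1w$ is not dominated, since otherwise $x_1$ would be large for $R_2w$ and so would lie in $A(F_2)$. Thus $R_1w$ is split, with centres $x_1,b$. By (6) we have $b\in A(F_1)$, so $b=y$.

Likewise $R_2w$ has centres $x_2,y$. The set $Qr_1r_2w$ is not a hole, and its only possible extension is $y$. So $Sw\in\mathcal F$, contradicting $S\in\mathcal O$. ∎

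Call an active $F\in\mathcal G_1$ *colliding* if it is not alone in its fibre. Colliding sets are special.

Distinct colliding sets have distinct witnesses. To see this, suppose $Txy$ and $Txz$ both have witness $T$ and colour $x$. The only other member that can contain $Ty$ or $Tz$ is $Tyz$, and it cannot lie in both fibres.

### Step 3: spare tokens

Let $F$ be colliding, with witness $T$ and colour $x$. Apply the first of the following rules that is available, if any.

- **(a)** Suppose some $R\subset T$ has $Rw$ dominated, and $e=e(R)$ satisfies $e\ne x$, $\deg(Te)\ge2$ and $Te\notin\operatorname{im}\phi$. Pay for $F$ with $Te\in\mathcal O$.
- **(b)** Suppose some single $R$ has $F_R=Tx\,e(R)\notin\mathcal G$. Pay for $F$ with $R$.

These tokens are new and distinct. In (a), $T$ is marked, so $Te$ was not used in Step 1. If $Te=T'e'$ arose twice with $e\neq e'$, then $T=Re'$ and $T'=Re$, contradicting $T'w\in\mathcal P$. In (b), $R$ was not used in Step 1, since $F_R\notin\mathcal G$ and $Tx\notin\mathcal P$. Also $R$ determines $Tx$, and hence $Tw=B(Txw)$.

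Call the colliding sets not paid for in this step *live*. A live set *lies over* $R$ if its witness contains $R$.

**Lemma 7.** *Let $R$ be good and $e=e(R)$. Suppose a live set over $R$ has colour $x\ne e$. Then:*

- *$R$ is not single, and $Rw$ is a witness with centres $e,x$;*
- *every live set over $R$ has colour $e$ or $x$;*
- *if $x\notin K$, then $Rw$ is plain.*

*Proof.* Let the live set have witness $T=Rp$. In the link of $Rw$, the vertex $p$ has degree one and neighbour $x$.

First observe that if $Rw$ is dominated, then no single $R'$ has $e(R')=e$ and $F_{R'}=Txe$. Suppose one does. If $Txe\notin\mathcal G$, rule (b) is available. If $Txe\in\mathcal G$, then $\deg(Te)\ge2$ and $Txe$ is not active, so rule (a) is available by Lemma 5. Both contradict liveness. Taking $R'=R$ and using (6), we see that $R$ is not single.

If $Rw$ is split, then $p$ is not a centre, so the centres are $e$ and $x\in K$.

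If $Rw$ is plain, then $Rxw\in\mathcal N$. Since $R$ is good and $Rx$ is marked, $B(Rxwe)=Rxw-r$ for some $r\in Rx$. Suppose $r\in R$. Then $Txw-r\in\mathcal N$ has all its extensions in $\{e,r\}$. By (D3) and Lemma 4, $Txe=F_{R'}$ for a single $R'$. Here $e(R')=e$, because $r\notin K$. This contradicts the observation, so $r=x$.

Finally, $\{e,x\}$ covers the link of $Rw$, and both vertices have degree at least $2$ there. So every vertex of degree one has neighbour $e$ or $x$, which proves the statement about colours. ∎

### Step 4: isolated sets

Call a live set $F$ over a good $R$ *isolated at $R$* if $R$ is ruled by a vertex $a\notin A(F)$ that is a centre of every other live set over $R$. At most one set is isolated at $R$. Such an $R$ is not single, by Lemma 7. We pay for each isolated set with one such $R$.

**Lemma 8.** *Let $F$ be live with witness $T$. Suppose $H\in\mathcal G_2$, $\phi(H)=\phi(F)$ and $R=B(H)\subset T$. Then $F$ is isolated at $R$.*

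*Proof.* Write $T=Rt$, $F=Tyx$ and $H=Tya$, where $x$ and $a$ are the colours. Then $e=e(R)$ lies in $A(H)=\{t,y,a\}$. We have $e\neq t$, since $Tw\in\mathcal P$. If $e=y$, then $H$ has type II and $a=c(Tw)=x$, which is false. So $e=a\notin F$.

By Lemma 7, $\{e,x\}$ covers the link of $Rw$. All neighbours of $x$ there lie in $A(H)$, so $e$ rules $R$ by (6).

Suppose another live $F'$ over $R$ does not have $e$ as a centre. Then it has colour $x$, so its witness is $Ry$. Since $H=Ryte$ meets $A(F')$, its other centre is $t$. Thus $F'=F$, a contradiction. ∎

**Lemma 9.** *Consider the live sets $F$, with witness $T$ and colour $x$, for which there are $H\in\mathcal G_2$ and $a\notin F$ satisfying one of the following:*

- *(α) $H=Tra$ and $B(H)=Qr$, with $r\in A(F)$ and $Q\subset T$;*
- *(β) $H=Txa$, $x\notin K$ and $B(H)\subset T$.*

*All but $o(n^{d-2})$ of these sets are isolated.*

*Proof.* Suppose that, for infinitely many $n$, there are $\Omega(n^{d-2})$ non-isolated sets $F_i$ of the same kind, with corresponding $T_i,x_i,H_i,a_i$.

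*Assigning sets $Q$.* In case (α), each index comes with a set $Q$. In case (β), each $x\notin K$ occurs with fewer than $n^{d-2}/\log n$ sets $B(H_i)$. By Kruskal–Katona, every nonempty subfamily of these has a member containing a set $Q$ that lies in only $o(n)$ members of the subfamily. So we can greedily assign sets $Q\subset B(H_i)$ so that each pair $(Q,x)$ is used $o(n)$ times.

In both cases we can now write
$$B(H_i)=Qr_i,\qquad A(H_i)=\{p_i,z_i,a_i\},\qquad p_i\in T_i.$$
In (α), $T_i=Qp_iz_i$. In (β), $z_i=x_i$. For fixed $Q$, each vertex occurs $O(1)$ times as $r_i$, by Lemma 1. Hence $\Omega(n^{d-3})$ sets $Q$ have $\Omega(n)$ indices each.

Fix such a $Q$ for which all but $o(n)$ sets $R\supset Q$ are good and lie in only $o(n)$ non-normal sets. From now on consider only its $m=\Theta(n)$ indices.

*Finding a common vertex.* Fix $i$. By (D2), for all but $o(n)$ indices $l$, we have $r_l\notin F_i$ and $T_ir_l$ has an extension. This extension lies in $A(F_i)$. By (2) applied to $H_l$, the four-element set $F_i\setminus Q$ then meets $\{p_l,z_l,a_l\}$.

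Suppose no vertex lies in $m/100$ of the pairs $p_lz_l$. Then for every $i$, at least $0.9m$ indices $l$ have $a_l\in F_i\setminus Q$. So some vertex $a$ equals $a_l$ for at least $m/5$ indices. Choosing $i$ with $a_i=a$ gives $a_i\in F_i$, a contradiction.

So some vertex $p$ lies in $m/100$ of the pairs. In (α), swap $p_l$ and $z_l$ if necessary. In both cases we obtain $\Omega(n)$ indices with $p_l=p$ and $z_l\notin K$, among which each vertex occurs $o(n)$ times as $z_l$. Restrict to these indices. The sets $R_i=T_i-p$ are distinct and contain $Q$.

*Finding the ruling vertex.* Call $i$ typical if $R_i$ is good, lies in $o(n)$ non-normal sets, and contains $a_l$ for at most $\sqrt n$ indices $l$. All but $o(n)$ indices are typical. For typical $i$, all but $o(n)$ indices $l$ satisfy
$$r_l,z_l\notin F_i,\qquad a_l\notin R_i,\qquad R_ir_l\text{ is normal}.\tag{10}$$
For such $l$, the link of $R_ir_l$ is covered by $\{p,z_l,a_l\}$. The vertex $p$ has degree at most $2$ there, and $z_l\notin K$. By Lemma 3(1), $e(R_ir_l)=a_l$ and $R_ir_l$ is dominated. Thus $a_l$ rules $R_i$.

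The ruling vertex is unique. So all but $o(n)$ of the $a_l$ equal one vertex $a$, and $a$ rules every typical $R_i$. Fix a typical $i$ with $a_i=a$, so that $a\notin F_i$.

*The set $F_i$ is isolated at $R_i$.* Let $F'$ be another live set, with witness $T'=R_iu$. Choose $l$ satisfying (10) such that $a_l=a$, $r_l,z_l\notin F'$, and $T'r_l$ is not a hole. Since $\deg(T'r_l)\le2$, we have $u\ne a$. So an extension of $T'r_l$ lies in $A(F')\cap\{a,p\}$. If it is $a$, then $a$ is a centre of $F'$, as required.

Suppose it is $p$. Then $T_iur_l\in\mathcal F$, so $u\in A(F_i)$. Thus $S=T_iu=T'p$ is a face of both $F_i$ and $F'$. We have $Sw\notin\mathcal F$, since $T_iw,T'w\in\mathcal P$. Hence $\phi(F_i)=S=\phi(F')$.

By Lemma 7, the two colours cover the link of $R_iw$. By Lemma 3(3), $a$ is large for $R_iw$, so it is one of these colours. It must be the colour of $F'$. Thus $F_i$ is isolated, a contradiction. ∎

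Discard the exceptions in Lemma 9, and call the live sets still remaining *survivors*. By Lemmas 8 and 9(α), no survivor shares a fibre with a member of $\mathcal G_2$.

**Lemma 10.** *If two survivors have the same image $S$, then one of their colours lies in $K$, and both do if $\deg S\ge3$. Only $o(n^{d-2})$ triples of survivors have a common image.*

*Proof.* The two sets are twins, and their base $R$ is good. By Lemma 7, one colour is $e=e(R)\in K$. Suppose the other set has colour $x\notin K$ and witness $T$. Then $Rw$ is dominated, and $Te$ is a face of $Se\in\mathcal G$. Rule (a) was unavailable, so $Te\in\operatorname{im}\phi$.

By Lemma 5, the preimage is $G=Txe$. If $G\in\mathcal G_2$, its witness avoids $K$, so (α) or (β) holds. That is impossible for a survivor. So $B(G)=T$, which gives $\deg S=2$.

Now consider three survivors $Sx_1,Sx_2,Sx_3$ with image $S=Qy_1y_2y_3$ and witnesses $S-y_i$. All $x_i$ lie in $K$. The bases $Qy_i$ are good, so no $y_i$ lies in $K$. For $\{i,j,k\}=\{1,2,3\}$, Lemma 7 shows that $X_i=\{x_j,x_k\}$ covers the link of $Qy_iw$.

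Let $T=Qy_iu$ be normal, with $u\notin S$.

- If $T$ is plain, then $e(T)\in X_i$ by Lemma 3(3).
- If $T$ is split, then its pair of centres is $X_i$. Indeed, $Ty_k$ has an extension in $\{x_j,y_j\}$, and the resulting edge must meet the centres, which lie in $K$. So $x_j$ is a centre, and likewise $x_k$.

Take a second triple with the same $Q$, with data $y'_k,X'_k$, and with all $y'_k\notin S$. Suppose the three sets $Qy_1y'_k$ are normal. If $Qy_1y_k'$ is split, then $X'_k=X_1$, which holds for at most one $k$. The other sets are plain, so some vertex $a\in X_1$ rules $Qy_1$. The two cases above now give $a\in X'_1\cap X'_2\cap X'_3=\varnothing$. So one of the three sets is not normal.

Suppose there are $\Omega(n^{d-2})$ triples for infinitely many $n$. By Lemma 2, for a large constant $C$ there are still $\Omega(n^{d-2})$ triples whose three bases satisfy $j(R)\le C$. By Cauchy–Schwarz, these form $\Omega(n^{d-1})$ pairs as in the previous paragraph. Each non-normal set arises from $O(C^2)$ of these pairs. This contradicts Lemma 3. ∎

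Discard the survivors in such triples. Every fibre now has at most two remaining members. If it has two, they are survivors, and we call them a *pair*. It remains to find one more token for each pair.

## 6. Paying for the pairs

From now on, "witness" means the witness of a member of a pair. If $T=B(F)$, the colour of $T$ is $x(F)$, and its *label* is
$$L(T)=\begin{cases}\{x(F)\}&\text{if }\deg\phi(F)=2,\\ A(F)&\text{otherwise.}\end{cases}$$
The two witnesses of a pair have disjoint labels. Call a pair *ordinary* if its common face avoids $K$.

**Lemma 11.**

1. *Let $T_1=Ru_1$ and $T_2=Ru_2$ be witnesses from different pairs, with disjoint labels. If both pairs are ordinary, or $R$ is the base of one of them, then $T_1\cup T_2$ is a hole.*
2. *If $Rt,Rt'$ are the witnesses of a pair, then no other witness containing $R$ has $t$ or $t'$ in its label.*

*Proof.* (1) Let $F_i=T_ix_iy_i$ be the corresponding sets, with colours $x_i$ and images $S_i=T_iy_i$. Put $S=Ru_1u_2$. Since $T_1w,T_2w\in\mathcal P$, we have $Sw\notin\mathcal F$. So $u_2\ne x_1$ and $u_1\ne x_2$.

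Suppose $u_2=y_1$. Then $S=S_1\ne S_2$, so $u_1\notin F_2$, and hence $x_1\in A(F_2)$. As the labels are disjoint, $x_1=y_2$ and $\deg S_2=2$. But $F_1$ is then a third member containing $S_2$. This contradiction and symmetry give $u_2\notin F_1$ and $u_1\notin F_2$.

Suppose now that $S$ has an extension. It lies in $A(F_1)\cap A(F_2)$ and is missing from one of the labels. By symmetry, assume it is $y_1$ and $\deg S_1=2$. Then $S_1u_2$ is the other member of the first pair. Its face $S$ has degree at least $2$, so $A(F_1)=A(F_2)$. Thus $y_2=x_1$ and $y_1=x_2$.

Both colours $x_1,u_2$ of the first pair now lie in $S_2$, so the second pair is not ordinary. Also $Ry_1w=Rx_2w$ and $Ry_2w=Rx_1w$ lie in $\mathcal N$, so $R$ is the base of neither pair. This contradicts the hypothesis.

(2) The colour $x$ of any witness containing $R$ satisfies $Rxw\in\mathcal N$, so $x\ne t,t'$. Suppose another witness $Ru$ has $t$ as its second centre. Since $Ruw\in\mathcal P$, the vertex $u$ is not the colour of $Rt$. Also $u\ne t'$. So $\deg(Rut)\le2$, and $t\notin L(Ru)$. The same holds for $t'$. ∎

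### Step 5: pairs that meet $K$

For each $R$ that is the base of a non-ordinary pair, select one such pair and pay for it with $R$. This token is unused. It is not single, by Lemma 7, and it was not used in Step 4, since the two members have no common centre.

Fix a witness $Rt$ of the selected pair with $t\in K$, and let $x_R$ be its colour. If an unselected pair has a witness $T\supset R$ with $x_R\notin L(T)$, then $Tt$ is a hole by Lemma 11. Pay for that pair with one such hole.

These holes are distinct. If $T$ avoids $K$, then $T=Tt\setminus K$. Otherwise $R=Tt\setminus K$, and $R$ determines $t$.

This pays for every unselected non-ordinary pair, because its witness of colour other than $x_R$ qualifies at its own base $R$. So all remaining pairs are ordinary. For each $R$ used in this step, all remaining witnesses containing $R$ have $x_R$ in their labels.

### Step 6: ordinary pairs

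By Lemma 10, each remaining label has at most one element $\lambda(T)$ in $K$ and at most one element $\mu(T)$ outside $K$. Regard these as numbers, and replace each missing value by a new number used nowhere else. Two labels are disjoint exactly when
$$M(T,T')=(\lambda(T)-\lambda(T'))(\mu(T)-\mu(T'))\ne0.\tag{11}$$
The matrix $M$ has rank at most $4$.

For a non-good $R$, join two remaining witnesses containing $R$ if their labels are disjoint. Take a maximum matching in this graph, of size $\nu(R)$. By the rank bound, any three matching edges span a further edge. So there are $\Omega(\nu(R)^2)$ edges, and by Lemma 11 they give distinct holes containing $R$. Hence $\sum_R\nu(R)^2=O(n^{d-2})$.

Only $o(n^{d-2})$ sets $R$ are non-good, so Cauchy–Schwarz gives $\sum_R\nu(R)=o(n^{d-2})$. Discard every pair having a witness in one of these matchings.

Let $N$ pairs remain. Define a graph $\Gamma$ on their $2N$ witnesses by joining $T,T'$ if $|T\cap T'|=d-2$ and their labels are disjoint. There is one exception: if two or more pairs have the same base, omit the edge inside each of those pairs. Call the retained edges inside pairs *internal*.

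The graph $\Gamma$ has a perfect matching. At a base with one pair, use the internal edge. At a base with several pairs, match each pair's witness of the first colour to the next pair's witness of the second colour, cyclically. These are edges by Lemmas 7 and 11(2).

Let $\mathcal R$ be the family of intersections $T\cap T'$ over all edges of $\Gamma$. Let $\mathcal H$ be the family of unions $T\cup T'$ over its non-internal edges. All of these are unused tokens:

- Members of $\mathcal H$ are holes avoiding $K$ and $w$. Every $d$-set used earlier either has positive degree or meets $K$.
- Each $R\in\mathcal R$ is good and lies in two witnesses with disjoint labels. So it is not single and was not used in Step 5. If it had been used in Step 4, its ruling vertex would be a centre of both sets. That vertex is in $K$ and the pairs are ordinary, so it would be the colour of both.

The following lemma therefore completes the proof.

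**Lemma 12.** $N\le|\mathcal R|+|\mathcal H|$.

*Proof.* Write $u,v$ for vertices of $\Gamma$. Partition the edges into *cells* in two ways: by their intersection $R$, and by their union $S$. An $R$-cell and an $S$-cell share at most one edge. An internal edge is alone in its $S$-cell.

*Scaling.* Give the vertices positive weights $z_u$. Put $m_{uv}=z_uz_v$ for edges, and $m_u=\sum_{v\sim u}m_{uv}$. Because $\Gamma$ has a perfect matching, the function
$$\sum_{uv\in\Gamma}\exp(s_u+s_v)-\sum_us_u$$
is bounded below. It therefore has points with arbitrarily small gradient. With $z_u=\exp(s_u)$, its partial derivatives are $m_u-1$. So we can make all $m_u$ arbitrarily close to $1$.

For a cell $C$, let $m_{u,C}$ be the sum of $m_{uv}$ over the edges of $C$ at $u$. For $uv\in C$, put
$$p_C(uv)=\frac{m_{uv}^2}{m_{u,C}\,m_{v,C}}.$$
If $uv$ lies in the cells $R$ and $S$, the AM–GM inequality gives
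$$2\sqrt{p_R(uv)p_S(uv)}+m_{u,R}m_{u,S}+m_{v,R}m_{v,S}\ge4m_{uv}.$$
Different edges at $u$ have different pairs $(R,S)$. So their terms $m_{u,R}m_{u,S}$ sum to at most $m_u^2$. Summing over all edges,
$$\sum_{uv\in\Gamma}2\sqrt{p_R(uv)p_S(uv)}\ \ge\ \sum_u(2m_u-m_u^2),\tag{12}$$
and the right side can be made arbitrarily close to $2N$.

For a non-internal edge, charge $p_R(uv)$ to $R$ and $p_S(uv)$ to $S$. For an internal edge, $p_S(uv)=1$, and we charge $2\sqrt{p_R(uv)}$ to $R$. The total charge is at least the left side of (12). It suffices to show that each member of $\mathcal R\cup\mathcal H$ receives at most $2$.

*Random orders.* Take two independent random orders $\pi,\sigma$ of the vertices, each generated by independent exponential variables with rates $z_u$. In a cell $C$, call an ordered pair $(u,v)$ *mutual* if $v$ is the $\pi$-first neighbour of $u$ and $u$ is the $\sigma$-first neighbour of $v$. For an edge $uv\in C$, this has probability $p_C(uv)$.

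Distinct mutual pairs $(u_i,v_i)$ have distinct $u_i$ and distinct $v_i$. List them in the $\pi$-order of the $v_i$. Then $u_i$ is adjacent to $v_i$, but to no $v_j$ with $j<i$. So in any matrix whose nonzero entries are exactly the adjacencies, mutual pairs give a nonsingular triangular submatrix.

*The cell of a hole.* Here adjacency is given by (11), so there are at most four mutual pairs. Each edge has two orientations, so taking expectations gives $\sum p_S(uv)\le2$.

*The cell of $R\in\mathcal R$.* By Lemma 7, the witnesses containing $R$ have two colours. A witness whose label contains both has no edge in the cell. Divide the others into two sides by colour.

Let $\ell(u)$ be the element of the label of $u$ other than its colour, or a new number if there is none. For each omitted edge with base $R$, reset $\ell$ at both ends to a common new number. By Lemma 11(2), vertices on opposite sides are adjacent exactly when $\ell(u)-\ell(v)\ne0$. This matrix has rank at most $2$. So there are at most two mutual pairs directed from the first side to the second. Hence $\sum p_R(uv)\le2$, which suffices if the cell has no internal edge.

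Otherwise the cell has exactly one internal edge $u_0v_0$, with $u_0$ on the first side. By Lemma 11(2), each of its ends is adjacent to the whole opposite side. Let $X$ be the event that $v_0$ is $\pi$-first on its side, and $Y$ the event that $u_0$ is $\sigma$-first on its side. Then $p_R(u_0v_0)=\Pr(X)\Pr(Y)$.

If either event occurs, there is at most one mutual pair from the first side to the second. If both occur, that pair is $(u_0,v_0)$. So the number of other such mutual pairs is always at most $2-\mathbf 1_X-\mathbf 1_Y$. The charge to $R$ is therefore at most
$$2-\Pr(X)-\Pr(Y)+2\sqrt{\Pr(X)\Pr(Y)}\le2.\qquad∎$$

All but $o(n^{d-2})$ members of $\mathcal G^w$ have now been paid for with distinct tokens. Hence
$$|\mathcal G^w|\le|\mathcal O|+\binom n{d-2}+o(n^{d-2}).$$
By (3), $E\le(1+o(1))\binom n{d-2}$. Together with (1), this proves the theorem. ∎
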